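\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\ccon}{Con_c}
\DeclareMathOperator{\dom}{dom}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\es}{\varnothing}
\newcommand{\cC}{\textup{(C)}}
\newcommand{\URP}{\mathrm{URP}}
\newcommand{\WURP}{\mathrm{WURP}}
\newcommand{\U}{\mathrm{U}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{WT}{Wehrung's Theorem}
\newtheorem*{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Strong uniform refinement properties]%
{Strong uniform refinement properties\\ for congruence lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


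\begin{abstract}
F. Wehrung proved that the compact congruences of a congruence splitting lattice satisfy the Uniform Refinement Property. We prove that they satisfy a strictly stronger property, which fails for some lattice with permutable congruences. Three further strengthenings hold under three complementation hypotheses.

We deduce that the following six conditions define strictly increasing classes of congruence lattices: relative complementation with zero, sectional complementation, property~(C), congruence splitting, permutability, and almost permutability. Each difference first appears at $\aleph_2$ compact elements. We also decide the six open entries in T\r uma and Wehrung's table of uniform refinement properties, and we find a bounded relatively complemented lattice whose congruence lattice is not the ideal lattice of any unital ring.
\end{abstract}

\maketitle

\section*{Introduction}
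F. Wehrung isolates in \cite{Wehr99} the class of \emph{congruence splitting} lattices. It contains the lattices with a weak complementation property called~\cC, and among these are the relatively complemented, the sectionally complemented, and the atomistic lattices. The main result of that paper is the following \cite[Theorem 3.3]{Wehr99}:

\begin{WT}
The Uniform Refinement Property $\URP$ holds in the semilattice of compact congruences of every congruence splitting lattice.
\end{WT}

The property fails in a distributive semilattice of size $\aleph_2$, and even in the congruence semilattice of a free lattice \cite{PTW}. Later work has mostly weakened the hypothesis. Permutability of congruences suffices for $\URP$ \cite{TuWe01}, a weaker property holds for all algebras with almost permutable congruences \cite{RTW}, and some distributive semilattices of size $\aleph_2$ are not represented by any lattice \cite{Wehr07,Ruzi08}.

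These results do not tell whether congruence splitting, or complementation, imposes more on a congruence lattice than permutability does. The strongest conclusion recorded in the survey \cite{TuWe02} is a property $\URP^+$, proved there for relatively complemented lattices. Table~1 of that survey leaves it open for sectionally complemented lattices, along with five other entries. P.~Gillibert separates the congruence lattices of many varieties of lattices in \cite{Gill12}, but each class considered here generates the variety of all lattices.

In this paper, we strengthen the conclusion of Wehrung's Theorem. We define properties of semilattices
\[
\U_4\Rightarrow\U_3\Rightarrow\U_2\Rightarrow\U_1\Rightarrow\URP.
\]
Congruence splitting yields $\U_1$, property \cC\ yields $\U_2$, sectional complementation yields $\U_3$, and relative complementation yields $\U_4$ (Theorem~\ref{T:U}). Most of the work goes into showing that in each case the next weaker hypothesis does not suffice. The outcome is the following.

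\begin{thm}
Consider the following increasing sequence of classes:
\begin{itemize}
\item[\rm(1)] relatively complemented lattices with zero;
\item[\rm(2)] sectionally complemented lattices;
\item[\rm(3)] lattices with property \cC;
\item[\rm(4)] congruence splitting lattices;
\item[\rm(5)] lattices with permutable congruences;
\item[\rm(6)] lattices with almost permutable congruences.
\end{itemize}
Each class after the first contains a locally finite lattice of size $\aleph_2$ whose congruence lattice is not isomorphic to that of any member of the preceding class. In each case the size $\aleph_2$ is the least possible.
\end{thm}

Theorems \ref{T:plus} and \ref{T:apc} decide the six open entries of \cite[Table 1]{TuWe02}. Theorem~\ref{T:ring} sharpens the application to regular rings given in \cite{Wehr99}. We prove no converse to Theorem~\ref{T:U}. Our example in class (2) has no largest element, and we do not know whether a bounded one exists; the other examples are bounded.

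Several tools are borrowed. The use of Boolean congruence lattices to pin down elements goes back to \cite{TuWe01}. Our large lattices are condensates in the sense of \cite{Gill09,GiWe}, and Lemma~\ref{L:free} is a variant of a theorem of Hajnal and M\'at\'e \cite{HaMa}. The main new ingredient is the finite construction of Section~\ref{S:bridges}.

\section*{Notation and terminology}

Semilattices are join-semilattices with zero, written additively, and their homomorphisms preserve zero. A homomorphism $\mu$ is \emph{weakly distributive}, if $\mu(e)=a+b$ implies that $e=a'+b'$ for some $a'$, $b'$ with $\mu(a')\leq a$ and $\mu(b')\leq b$. We write $\ccon K$ for the (distributive) semilattice of compact congruences of a lattice $K$. We put $\Theta^+(x,y)=\Theta(x\wedge y,x)$; this is the least congruence modulo which $x\leq y$. In a poset, $\up x$ and $\dn x$ are the sets of upper and of lower bounds of $x$.

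A lattice $K$ is \emph{congruence splitting}, if for $p\leq q$ and $\Theta(p,q)\subseteq\alpha_1\vee\alpha_2$ one can write $q=x_1\vee x_2$ with $x_i\in[p,q]$ and $\Theta(p,x_i)\subseteq\alpha_i$. It has \emph{property}~\cC, if for all $x\leq y$ and $p$ in $K$ there are a chain $x=x_0\leq\dots\leq x_n=y$ and elements $z_i$ with $x_i\vee z_i=x_{i+1}$ and $x_i\wedge z_i\leq p$. Its congruences are \emph{almost permutable}, if $\alpha\vee\beta=\alpha\beta\cup\beta\alpha$ for all $\alpha,\beta\in\Con K$. For the inclusions among the classes (1)--(6), see \cite[Proposition 3.2]{Wehr99} and \cite{TuWe01}. Each of the classes (1)--(5) is closed under finite products and under directed unions of lattices with a common zero.

A semilattice $S$ satisfies $\URP$, $\URP^+$, or $\WURP$ at $e\in S$, if for every family of equations $a_i+b_i=e$ ($i\in I$) there are elements $c_{ij}\in S$ with $c_{ik}\leq c_{ij}+c_{jk}$ and, respectively,
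\begin{itemize}
\item $c_{ij}\leq a_i^*,b_j^*$ and $a_i^*\leq a_j^*+c_{ij}$, for suitable $a_i^*\leq a_i$ and $b_i^*\leq b_i$ with $a_i^*+b_i^*=e$;
\item $c_{ij}\leq a_i,b_j$ and $a_i\leq a_j+c_{ij}$ and $b_j\leq b_i+c_{ij}$;
\item $c_{ij}\leq a_i,b_j$ and $a_j+b_i+c_{ij}=e$.
\end{itemize}
Thus $\URP^+\Rightarrow\URP\Rightarrow\WURP$. When no element is named, a property is required at every element.

\section{Refinement systems}\label{S:systems}

The elements $c_{ij}$ in $\URP$ measure the failure of inequalities $x_i\leq x_j$. We shall measure the failure of all inequalities $\bigwedge F\leq\bigvee G$, for finite sets $F$ and $G$. The resulting axioms resemble those of Scott's entailment relations \cite{Scot74}, with cut rules weak enough to hold in every lattice. We write $j$ for $\{j\}$.

\begin{definition}
Let $e$ be an element of a semilattice $S$. A \emph{refinement system at $e$} consists of a set $J$ and elements $c(F,G)\in S$, for finite $F,G\subseteq J$, such that the following hold for all finite $F,G,H\subseteq J$:
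\begin{itemize}
\item[(E1)] $c(\es,\es)=e$, and $c(F,G)=0$ if $F\cap G\neq\es$;
\item[(E2)] $c(F,G)\leq c(F,H)+\sum_{h\in H}c(h,G)$;
\item[(E3)] $c(F,G)\leq\sum_{h\in H}c(F,h)+c(H,G)$.
\end{itemize}
\end{definition}

Taking $H\subseteq G$ in (E2) and $H\subseteq F$ in (E3), we see that $c$ is antitone in both arguments.

\begin{definition}
Consider the following conditions on a refinement system at~$e$:
\begin{itemize}
\item[(A1)] If $e=a_1+\dots+a_n$, then there are $j_1,\dots,j_n\in J$ with $c(j_i,\es)\leq a_i$ for all~$i$ and $c(\es,\{j_1,\dots,j_n\})=0$.
\item[(A2)] For all $j,k\in J$, there is a finite $F\subseteq J$ with $c(j,F\cup\{k\})=0$ and $c(f,\es)\leq c(j,k)$ for all $f\in F$.
\item[(A3)] If $e=a_1+a_2+a_3$, then there are $h_1,h_2,h\in J$ with $c(\es,h_1)\leq a_1$, $c(\es,h_2)\leq a_2$, $c(h,\es)\leq a_3$, and $c(\{h_1,h_2\},h)=0$.
\item[(A4)] Every $a\leq e$ is a finite sum of elements of the form $c(j,\es)$.
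\end{itemize}
Say that $S$ satisfies $\U_n$ at $e$, if some refinement system at $e$ satisfies the first $n$ of these conditions. We call $\U_1$ the \emph{Strong Uniform Refinement Property}.
\end{definition}

\begin{proposition}\label{P:basic}\hfill
\begin{itemize}
\item[\rm(a)] $\U_1$ at $e$ implies $\URP$ at $e$.
\item[\rm(b)] Let $\mu\colon S\to S'$ be weakly distributive, with $S'$ distributive, and let $n\leq3$. If $S$ satisfies $\U_n$ at $e$, then $S'$ satisfies $\U_n$ at $\mu(e)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $x_i,y_i\in J$ witness (A1) for $e=a_i+b_i$. Put $a_i^*=c(x_i,\es)$, $b_i^*=c(y_i,\es)$, and $c_{ij}=c(x_i,x_j)$. From (E2) with $H=\{x_i,y_i\}$ we get $e\leq a_i^*+b_i^*$ and $c(\es,x_i)\leq b_i^*$. Hence $c_{ij}\leq a_i^*,b_j^*$. The two remaining inequalities are instances of~(E2).

(b) By induction on $m$, every equation $\mu(e)=a_1+\dots+a_m$ gives an equation $e=a_1'+\dots+a_m'$ with $\mu(a_i')\leq a_i$. So $\mu\circ c$ inherits (A1) and (A3) from $c$. It clearly inherits (A2).
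\end{proof}

\begin{theorem}\label{T:U}
Let $K$ be a lattice. Then $\ccon K$ satisfies $\U_1$ if $K$ is congruence splitting, $\U_2$ if $K$ has property \cC, $\U_3$ if $K$ is sectionally complemented, and $\U_4$ if $K$ is relatively complemented.
\end{theorem}

\begin{proof}
Write $e\in\ccon K$ as a finite sum $\sum_l\Theta(p_l,q_l)$ with $p_l\leq q_l$. If $K$ is sectionally complemented, take all $p_l=0$. Let $J$ be the bounded lattice $\prod_l[p_l,q_l]$, and put
\[
c(F,G)=\sum_l\Theta^+\Bigl(\bigl(\textstyle\bigwedge F\bigr)_l,\bigl(\bigvee G\bigr)_l\Bigr).
\]
This is a refinement system at $e$. The witnesses can be found one coordinate at a time; for (A4) this uses the distributivity of $\ccon K$. So let $[p,q]$ be one of the intervals.

(A1) Let $K$ be congruence splitting. Write $q=j_1\vee q'$ in $[p,q]$, with $\Theta(p,j_1)\subseteq a_1$ and $\Theta(p,q')\subseteq a_2+\dots+a_n$, and continue in $[p,q']$.

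(A2) Let $K$ have property \cC. Apply it to $j\wedge k\leq j$ and $p$, and put $f_i=z_i\vee p$. Then $f_i\in[p,q]$ and $j\leq k\vee\bigvee_if_i$. Modulo $\Theta^+(j,k)$ we have $z_i=z_i\wedge x_{i+1}\equiv z_i\wedge x_i\leq p$, so $f_i\equiv p$.

(A3) Let $K$ be sectionally or relatively complemented. Then $K$ has property~\cC, and $[p,q]$ is complemented. By splitting, there is $x\in[p,q]$ with $\Theta(p,x)\subseteq a_1$ and $\Theta(x,q)\subseteq a_2+a_3$. A complement $h_1$ of $x$ satisfies $\Theta(h_1,q)\subseteq a_1$ and $\Theta(p,h_1)\subseteq a_2+a_3$. Write $h_1=y_2\vee y_3$ in $[p,q]$ with $\Theta(p,y_i)\subseteq a_i$. Let $h_2$ be a complement of $y_2$ in $[p,q]$, and put $h=h_1\wedge h_2$. Then $\Theta(h_2,q)\subseteq a_2$, and $h\equiv y_2\wedge h_2=p$ modulo~$a_3$.

(A4) Let $K$ be relatively complemented. A compact congruence below $\Theta(p,q)$ is generated by finitely many intervals weakly projective into $[p,q]$. Each of them is projective to a subinterval of $[p,q]$, by \cite[Theorem III.1.2 and Exercise III.1.3]{Grat98}, hence to one of the form $[p,x]$. (This step is also used in \cite[Section 2]{TuWe02}.)
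\end{proof}

\section{The property $\URP^+$}\label{S:plus}

The property $\URP^+$ turns out not to distinguish the classes (1)--(5).

\begin{lemma}\label{L:plus}
Let $P$ be a set, let $S$ be a semilattice, and let $\delta\colon P\times P\to S$ satisfy $\delta(x,z)\leq\delta(x,y)+\delta(y,z)$. Call $f\colon P\to P$ a contraction, if $\delta(fx,fy)\leq\delta(x,y)$ for all $x$, $y$. Let $p,q\in P$ and $e\in S$, and assume the following:
\begin{itemize}
\item[\rm(i)] If $e=a+b$, then some $z\in P$ satisfies $\delta(p,z)=\delta(z,q)=0$, $\delta(z,p)\leq a$, and $\delta(q,z)\leq b$.
\item[\rm(ii)] Every $a\leq e$ is a finite sum of elements $\delta(fq,fp)$, with $f$ a contraction.
\end{itemize}
Then $S$ satisfies $\URP^+$ at $e$.
\end{lemma}

\begin{proof}
Given $a_i+b_i=e$, choose $z_i$ as in (i), and finite sets $\Phi_i$ and $\Psi_i$ of contractions that express $a_i$ and $b_i$ as in (ii). Put
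\[
c_{ij}=\delta(z_i,z_j)+\sum_{f\in\Phi_i}\delta(fq,fz_j)+\sum_{g\in\Psi_j}\delta(gz_i,gp).
\]
The three kinds of summands lie below $\delta(z_i,p)$, $\delta(fq,fp)$, and $\delta(z_i,p)$, respectively. So $c_{ij}\leq a_i$, and symmetrically $c_{ij}\leq b_j$. For $f\in\Phi_i$ we have $\delta(fq,fp)\leq\delta(fq,fz_j)+\delta(z_j,p)$. So $a_i\leq c_{ij}+a_j$, and symmetrically $b_j\leq b_i+c_{ij}$. Finally, $c_{ik}\leq c_{ij}+c_{jk}$ follows from the triangle inequality for $z_i$, $z_j$, $z_k$ together with
\[
\delta(fq,fz_k)\leq\delta(fq,fz_j)+\delta(z_j,z_k),\qquad
\delta(gz_i,gp)\leq\delta(z_i,z_j)+\delta(gz_j,gp).\qedhere
\]
\end{proof}

As in \cite{TuWe02}, a \emph{distributive image} of a semilattice $B$ is its quotient by a congruence that is a union of congruences $\theta$ of the following kind: every $\theta$-class has a largest element, and $B\to B/\theta$ is weakly distributive.

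\begin{theorem}\label{T:plus}
The property $\URP^+$ holds in $\ccon K$, for every lattice $K$ with permutable congruences. It also holds in every distributive image of a generalized Boolean semilattice.
\end{theorem}

\begin{proof}
In a distributive semilattice, $\URP^+$ at $e_0$ and at $e_1$ implies $\URP^+$ at $e_0+e_1$: refine each equation $a_i+b_i=e_0+e_1$ and add the two solutions. So for the first assertion we may take $e=\Theta(p,q)$ with $p\leq q$. We apply Lemma~\ref{L:plus} to $\delta=\Theta^+$. Permutability gives $z$ with $\Theta(p,z)\subseteq a$ and $\Theta(z,q)\subseteq b$, and then $(z\vee p)\wedge q$ satisfies~(i). Unary polynomials are contractions. Every interval collapsed by $\Theta(p,q)$ has a finite subdivision into intervals $[f(p),f(q)]$, with $f$ a unary polynomial \cite[Theorem III.1.2]{Grat98}. This gives (ii).

Now let $\mu\colon B\to S$ present $S$ as a distributive image of a generalized Boolean semilattice. Put $\delta(x,y)=\mu(x\setminus y)$ and $p=0$, and choose $q$ with $\mu(q)=e$. For $\theta$ as above, let $\kappa(x)$ be the largest element of $x/\theta$. Then $\kappa$ is isotone and $\mu\kappa=\mu$. Weak distributivity gives $\kappa(x\vee y)=\kappa(x)\vee\kappa(y)$. Hence $\kappa(x)\setminus\kappa(y)\leq\kappa(x\setminus y)$, so $\kappa$ is a contraction.

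If $e=\mu(x)+\mu(y)$, then $q\leq\kappa(x)\vee\kappa(y)$ for one of the maps $\kappa$, and $z=q\wedge\kappa(x)$ satisfies~(i). If $\mu(x)\leq e$, then $x\leq\kappa(q)$ for one of the maps $\kappa$. The contraction $f(t)=x\wedge\kappa(t)$ then satisfies $\delta(fq,fp)=\mu(x)$.
\end{proof}

\section{Bridges}\label{S:bridges}

Let $P$ be a finite poset with two distinguished elements $u<v$. A \emph{block} of $P$ is a subset containing $u$ and $v$, any two elements of which have a join and a meet in~$P$, both belonging to the subset. A block that is a Boolean lattice with bounds $u$ and $v$ is a \emph{square} if it has four elements, and a \emph{cube} if it has eight. We write squares as $\{u,w,w',v\}$.

A \emph{request} is a triple $(B,\alpha,w)$, where $B$ is a block, $\alpha$ is a congruence of $B$ not identifying $u$ and $v$, and $w$ is an atom of a specified square. To a request we attach two elements of $B\cap[u,v]$: the largest one, $a$, congruent to $u$, and the least one, $b$, congruent to $v$. Observe that $b\nleq a$. We write $\bar t=t/\alpha$.

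\begin{definition}\label{D:bridge}
In a lattice $T$, a \emph{bridge} for the request $(B,\alpha,w)$ consists of the following:
\begin{itemize}
\item[(i)] Two lattice embeddings $B\times(B/\alpha)\to T$, each sending $(t,\bar t)$ to $t$ for all $t\in B$. We denote their ranges by $F_1$ and $F_2$, and the images of $(u,\bar v)$ and $(v,\bar u)$ in $F_k$ by $y_k$ and $y_k'$.
\item[(ii)] A cube with atoms $y_1$, $y_2$, $n$, whose complements in it are $y_1'$, $y_2'$, $n'$.
\item[(iii)] A cube in which $w$ and $n$ are distinct atoms, with complements $w'$ and $n'$.
\end{itemize}
\end{definition}

The point of a bridge is that an element of $B\cap[u,v]$ congruent to $u$ lies below $y_1'\wedge y_2'=n$, hence below $w'$. Each step of this deduction can be read from congruence lattices; see Lemma~\ref{L:rules}.

\begin{lemma}\label{L:bridge}
Let $(B,\alpha,w)$ be a request in a finite lattice $T$. Suppose that there are $r,r'\in[u,v]$ such that
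\[
r\leq w',\qquad w\leq r',\qquad r\nleq r',\qquad w\vee r=b,\qquad w'\wedge r'=a,
\]
and such that $B\cap\up r\subseteq\up b$ and $B\cap\dn r'\subseteq\dn a$. Then $T$ embeds into a finite lattice in which the request has a bridge.
\end{lemma}

\begin{proof}
The hypotheses remain true if we increase $r$ to $w'\wedge b$ and decrease $r'$ to $w\vee a$. So assume that $r=w'\wedge b$ and $r'=w\vee a$. An element of $B$ above $w'$ lies above $b\geq w$, hence above $v$.

Put $M=B/\alpha$ and $G=B\times M\times M$, and identify $t\in B$ with $(t,\bar t,\bar t)$, so that $T\cap G=B$. Order $T\cup G$ by the transitive closure of the two orders. An element of $T$ and an element of $G$ are then comparable exactly when some element of $B$ lies between them. Since $B$ is a sublattice of both, binary joins and meets in $T$ and in $G$ remain joins and meets in $T\cup G$. Define
\begin{align*}
F_1&=\{(t,m,\bar t):t\in B,\ m\in M\},& y_1&=(u,\bar v,\bar u),& y_1'&=(v,\bar u,\bar v),\\
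F_2&=\{(t,\bar t,m):t\in B,\ m\in M\},& y_2&=(u,\bar u,\bar v),& y_2'&=(v,\bar v,\bar u),
\end{align*}
and put $g=(v,\bar u,\bar u)$ and $g'=(u,\bar v,\bar v)$.

We keep only the subposet $Q=T\cup F_1\cup F_2$. For the rest of the proof, $\up x$ and $\dn x$ denote the sets of upper and lower bounds of $x$ \emph{in $Q$}. For $t\in B$, the conditions $t\geq u$ and $\bar t\geq\bar v$ imply $t\geq b$. Hence the following relations hold, together with their duals:
\begin{equation}\label{Eq:up}
\begin{gathered}
\up g'=\up b,\qquad T\cap\up y_k\subseteq\up b,\qquad T\cap\up g\subseteq\up v,\\
F_k\cap\up r\subseteq\up b,\qquad F_k\cap\up w'\subseteq\up v.
\end{gathered}
\end{equation}
Here duality interchanges $u$ with $v$, $a$ with $b$, and primed with unprimed letters.

We adjoin four new elements $x$, each with the following sets $D_x$ and $U_x$ of lower and upper bounds in $Q$:
\[
\begin{array}{c|cccc}
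x& n& n'& s& s'\\ \hline
U_x& \up g\cup\up w'& \up b& \up r& U_n\cap\up w\\
D_x& \dn a& \dn g'\cup\dn w& D_{n'}\cap\dn w'& \dn r'
\end{array}
\]
The only strict inequalities among the new elements are $s<n'$ and $n<s'$.

We check that this defines a poset. Every element of $D_x$ is below every element of $U_x$; for $x=s$, use $g',w\leq b$ and $r=w'\wedge b$, and argue dually for $s'$. We have $D_s\subseteq D_{n'}$ and $U_{n'}\subseteq U_s$, and dually. Finally, no $U_x$ meets any $D_{x'}$. Indeed, the former lie in $\up g\cup\up r$ and the latter in $\dn g'\cup\dn r'$. Now $g\nleq g'$, and by \eqref{Eq:up} either of $g\leq r'$ and $r\leq g'$ would imply $r\leq r'$.

By \eqref{Eq:up}, $T\cap U_n=T\cap\up w'$ and $F_k\cap U_n=F_k\cap\up g$. So each $U_x$ meets each of $T$, $F_1$, $F_2$ in a filter. Dually, each $D_x$ meets them in ideals. Therefore $T$, $F_1$, $F_2$ are blocks of the enlarged poset.

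Next we compute some joins. Since $b\nleq w'$ and $b\nleq r'$, the only new element above $y_k$ is $n'$. The new elements above $w$ are $n'$ and $s'$. Within $Q$, \eqref{Eq:up} gives
\begin{align*}
\up y_1\cap\up y_2&=U_{n'},& \up y_1\cap U_n&=\up y_2',& \up y_2\cap U_n&=\up y_1',\\
\up w\cap U_s&=U_{n'},& \up w\cap U_n&=U_{s'},& U_s\cap U_n&=\up w'.
\end{align*}
For the second equality, note that $y_1\vee g=y_2'$ and $\up y_1\cap\up w'\subseteq\up v$; the third is symmetric. For the last, note that $b\vee g=v$, whence $\up r\cap\up g\subseteq\up v$. Consequently,
\begin{align*}
y_1\vee y_2&=n',& y_1\vee n&=y_2',& y_2\vee n&=y_1',\\
w\vee s&=n',& w\vee n&=s',& s\vee n&=w'.
\end{align*}
Also $y_1\vee y_1'=w\vee w'=v$, and the duals of all these equations hold. So $y_1,y_2,n$ are the atoms of a cube, and so are $w,s,n$, with the required complements. The Dedekind--MacNeille completion preserves existing joins and meets, so it is the desired lattice.
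\end{proof}

\begin{proposition}\label{P:bridges}
Let $P$ be a finite poset with least element $u$, and let $\mathcal B$ be a set of blocks of $P$. Let a finite set of requests be given, whose blocks and squares belong to $\mathcal B$. Assume that for each of these requests $\rho=(B,\alpha,w)$, the sets $U_\rho=\up b\cup\up w'$ and $D_\rho=\dn a\cup\dn w$ satisfy the following:
\begin{itemize}
\item[\rm(i)] $w\leq b$ and $a\leq w'$;
\item[\rm(ii)] $B\cap U_\rho\subseteq\up b$ and $B\cap D_\rho\subseteq\dn a$;
\item[\rm(iii)] $U_\rho$ meets each member of $\mathcal B$ in a filter, and $D_\rho$ meets it in an ideal.
\end{itemize}
Then $P$ order-embeds into a finite relatively complemented lattice $T$ with zero $u$, in which the members of $\mathcal B$ are sublattices and all the given requests have bridges. If $v$ is the largest element of $P$, then it can be taken to be the largest element of~$T$.
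\end{proposition}

\begin{proof}
From $b\nleq a$ and (ii) we get $a\notin U_\rho$ and $b\notin D_\rho$. Hence $u\notin U_\rho$, $v\notin D_\rho$, and $U_\rho\cap D_\rho=\es$.

For each $\rho$, adjoin an element $r_\rho$ whose lower and upper bounds in $P$ are $\{u\}$ and~$U_\rho$. Adjoin also an element $r'_\rho$ whose lower and upper bounds in $P$ are $D_\rho$ and $\up v$. Let $r_\rho<r'_\pi$ exactly when $U_\rho$ meets $D_\pi$, with no other comparabilities between distinct new elements. This is a poset with $r_\rho\nleq r'_\rho$. By (iii), the members of $\mathcal B$ are still blocks.

We claim that $w\vee r_\rho=b$. The upper bounds of $w$ and $r_\rho$ in $P$ form the set $\up w\cap U_\rho=\up b$. If $r'_\pi$ is an upper bound, then $D_\pi$ contains $w$ and one of $b$, $w'$. It cannot contain both $w$ and $w'$, by (iii) and $v\notin D_\pi$. So $b\leq r'_\pi$, which proves the claim. Dually, $w'\wedge r'_\rho=a$.

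In the Dedekind--MacNeille completion, every request thus satisfies the hypotheses of Lemma~\ref{L:bridge}. These persist in lattice extensions, so we can apply the lemma to the requests one after another. Finally, embed the resulting lattice into a finite partition lattice \cite{PuTu}, and pass to the filter $\up u$, or to the interval $[u,v]$ if $v$ is the largest element of $P$.
\end{proof}

\section{Free sets; the lattice of a plan}\label{S:plans}

Fix a set $\Omega$ of size $\aleph_2$. Let $\Lambda$ be a finite chain, whose elements we call \emph{labels}. A subset $X$ of $\Lambda$ is \emph{thin}, if it is empty or if $X\setminus\{\max X\}$ is a (possibly empty) interval of~$\Lambda$. In particular, intervals and sets with at most two elements are thin. Let $\Xi$ be the set of all partial maps from $\Lambda$ to $\Omega$.

\begin{lemma}\label{L:free}
Let $W_\tau$ be a finite subset of $\Omega$, for each $\tau\in\Xi$. Then there is $\sigma\colon\Lambda\to\Omega$ such that $\sigma(\lambda)\notin W_{\sigma|X}$ whenever $X$ is thin and $\lambda\notin X$.
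\end{lemma}

\begin{proof}
We use the following case of L\'az\'ar's free set theorem \cite[\S44]{EHMR}. If $\Phi$ assigns a countable set to each element of a set of size $\aleph_2$, then there is a subset of size $\aleph_2$ in which $\eta\notin\Phi(\xi)$ for all distinct $\xi$ and $\eta$.

Let $\Lambda=\{1,\dots,N\}$. We construct sets $\Omega\supseteq\Omega_1\supseteq\dots\supseteq\Omega_N$ of size $\aleph_2$, and countably infinite sets $A_i\subseteq\Omega_i$. Given $A_1,\dots,A_{i-1}$, let $\Phi_i(\xi)$ be the union of all $W_\tau$ for which $\tau$ takes its values in $A_1\cup\dots\cup A_{i-1}\cup\{\xi\}$. This set is countable. Choose $\Omega_i$ free for $\Phi_i$, and choose $A_i$ arbitrarily. Then pick $\sigma(N),\dots,\sigma(1)$ in this order, with $\sigma(i)\in A_i$ outside $W_{\sigma|X}$ for all $X\subseteq\{i+1,\dots,N\}$.

Let $X$ be thin and let $\lambda\notin X$. If $\lambda$ is smaller than all elements of $X$, we are done. Otherwise, all elements of $X$ except possibly $j=\max X$ are smaller than $\lambda$. If $j>\lambda$, then $W_{\sigma|X}\subseteq\Phi_\lambda(\sigma(j))$. Here $\sigma(j)\in\Omega_\lambda$, and we may require $\sigma(\lambda)\neq\sigma(j)$ when picking $\sigma(\lambda)$. If $j<\lambda$, then $W_{\sigma|X}\subseteq\Phi_\lambda(\xi)$ for every $\xi$. In both cases, the freeness of $\Omega_\lambda$ gives the conclusion.
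\end{proof}

Let $(T_X)_{X\subseteq\Lambda}$ be an isotone family of sublattices of a finite lattice. For finite $W\subseteq\Omega$ and $\tau\in\Xi$, let $\tau_W$ be the restriction of $\tau$ to $\tau^{-1}(W)$. Put
\[
L_W=\Bigl\{x\in\prod_{\tau\in\Xi}T_{\dom\tau}: x(\tau)=x(\tau_W)\text{ for all }\tau\Bigr\},
\qquad L=\bigcup_WL_W.
\]
We call $L$ the \emph{condensate} of the family. The lattice $L_W$ is isomorphic to the finite product of the $T_{\dom\tau}$ over those $\tau$ with range in $W$. So $L$ is a directed union of finite products of lattices $T_X$. It is locally finite, and it has size $\aleph_2$ if $T_\es\neq T_\Lambda$.

The evaluation $x\mapsto x(\tau)$ maps $L$ onto $T_{\dom\tau}$. For $\theta\in\ccon L$, let $\theta(\tau)$ be the congruence of $T_{\dom\tau}$ generated by the image of $\theta$. The map $\theta\mapsto\theta(\tau)$ is a semilattice homomorphism.

\begin{corollary}\label{C:free}
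Let $Z_\tau$ be a finite subset of $L$, for each $\tau\in\Xi$. Then there is $\sigma\colon\Lambda\to\Omega$ such that $x(\sigma|Y)=x(\sigma|X)$ whenever $X$ is thin, $X\subseteq Y\subseteq\Lambda$, and $x\in Z_{\sigma|X}$. Consequently, if $\theta$ is generated by pairs of elements of $Z_{\sigma|X}$, then $\theta(\sigma|Y)$ is generated by $\theta(\sigma|X)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:free} to finite sets $W_\tau$ with $Z_\tau\subseteq L_{W_\tau}$.
\end{proof}

\begin{definition}
A \emph{plan} consists of the following data:
\begin{itemize}
\item a finite poset $P$ with least element $u$, and an element $v>u$;
\item a finite chain $\Lambda_0$ of labels, and a set of thin subsets of $\Lambda_0$, called \emph{nodes}, which is closed under intersection and contains $\es$ and all singletons;
\item an isotone family of blocks $T_X$ of $P$, indexed by the nodes, with $T_\es=\{u,v\}$;
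\item finitely many requests $(T_X,\alpha,w)$, where the node $X$ is an interval of $\Lambda_0$ and the square of $w$ is $T_{\{\lambda\}}$ for some label $\lambda$.
\end{itemize}
We require the hypotheses of Proposition~\ref{P:bridges}, with $\mathcal B$ the set of all $T_X$.
\end{definition}

Given a plan, let $T$ be as in Proposition~\ref{P:bridges}. For each request, with $X$ and $\lambda$ as above, append three consecutive new labels $\gamma_1,\gamma_2,\nu$ at the end of the chain. Using the bridge of that request, add the following nodes and lattices:
\begin{itemize}
\item $\{\gamma_k\}$ and $\{\nu\}$, with the squares $\{u,y_k,y_k',v\}$ and $\{u,n,n',v\}$;
\item $X\cup\{\gamma_k\}$, with $F_k$;
\item $\{\gamma_1,\gamma_2,\nu\}$ and $\{\lambda,\nu\}$, with the cubes of Definition~\ref{D:bridge}(ii) and (iii).
\end{itemize}
Let $\Lambda$ be the resulting chain. The nodes are still thin and closed under intersection, and the family of lattices is still isotone. For arbitrary $Y\subseteq\Lambda$, let $T_Y$ be the lattice of the least node containing $Y$, or $T$ if no node contains $Y$.

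The \emph{lattice of the plan} is the condensate $L$ of this family. We denote by $\varepsilon$ the congruence of $L$ generated by the pair of constant maps $u$ and $v$. If $v$ is the largest element of $P$, then $L$ is bounded and $\varepsilon$ is its largest congruence. From the construction we get:

\begin{lemma}\label{L:factors}
The lattice of a plan is a directed union, with a common zero, of finite products whose factors are blocks $T_X$ of the plan, quotients of such blocks, or finite relatively complemented lattices.\qed
\end{lemma}

For the rest of this section, let $c$ be a refinement system at $\varepsilon$ in $\ccon L$, on a set~$J$, that satisfies (A1).

\begin{proposition}\label{P:transfer}
There are an isotone family of finite sets $J_X\subseteq J$, indexed by the nodes, and for each $Y\subseteq\Lambda$ a refinement system $c_Y$ on $J$ at $\Theta(u,v)$ in $\Con T_Y$, such that the following hold for every node $X$:
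\begin{itemize}
\item[\rm(i)] If $F,G\subseteq J_X$ and $X\subseteq Y$, then $c_Y(F,G)$ is generated by $c_X(F,G)$.
\item[\rm(ii)] $c_X$ satisfies \textup{(A1)} for $n\leq3$, with witnesses in $J_X$.
\item[\rm(iii)] If $c$ satisfies \textup{(A3)} or \textup{(A4)}, then so does $c_X$, with witnesses in $J_X$.
\item[\rm(iv)] If $c$ satisfies \textup{(A2)}, then so does $c_X$. The witnesses can be taken in $J_X$ whenever $j$ and $k$ belong to the union of the $J_{X'}$ over the nodes $X'\subsetneq X$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\tau\in\Xi$ have a node $X$ as its domain and $W$ as its range. For a congruence $\beta\subseteq\Theta(u,v)$ of $T_X$, take the congruence of the product $L_W$ with component $\beta$ at~$\tau$ and $\Theta(u,v)$ elsewhere. Let $\beta^\tau$ be the congruence of $L$ that it generates. Then $\beta^\tau\leq\varepsilon$ and $\beta^\tau(\tau)=\beta$. Moreover, $\bigvee_i\beta_i=\Theta(u,v)$ implies $\sum_i\beta_i^\tau=\varepsilon$.

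Define finite sets $J_\tau\subseteq J$ by induction on $|X|$. Include in $J_\tau$ the sets $J_{\tau|X'}$, for all nodes $X'\subsetneq X$. Include witnesses of (A1) for the finitely many equations $\varepsilon=\sum_i\beta_i^\tau$ with at most three terms. Whenever the relevant condition holds for $c$, include also witnesses of (A3) for these equations, of (A4) for the congruences $\beta^\tau$, and of (A2) for all pairs taken from the union of the $J_{\tau|X'}$.

Let $Z_\tau$ be a finite subset of $L$ containing generating pairs for all $c(F,G)$ with $F,G\subseteq J_\tau$. Put $Z_\tau=\es$ if $\dom\tau$ is not a node. With $\sigma$ as in Corollary~\ref{C:free}, put $J_X=J_{\sigma|X}$ and $c_Y(F,G)=c(F,G)(\sigma|Y)$.
\end{proof}

Write $F\vdash G$, if $c_\Lambda(F,G)=0$. For $F,G\subseteq J_X$, this is equivalent to $c_X(F,G)=0$, by (i). Axioms (E2) and (E3) become two \emph{cut rules}:
\begin{itemize}
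\item if $F\vdash H$, and $h\vdash G$ for all $h\in H$, then $F\vdash G$;
\item if $F\vdash h$ for all $h\in H$, and $H\vdash G$, then $F\vdash G$.
\end{itemize}

Let $\lambda$ be a label for which $T_{\{\lambda\}}$ is a square $\{u,w,w',v\}$. Choose witnesses $\hat w,\hat w'\in J_{\{\lambda\}}$ of (A1) for $\Theta(u,v)=\Theta(u,w)\vee\Theta(u,w')$. By (E2) and (i), for every $Y$ containing $\lambda$ and for $t\in\{w,w'\}$ we have
\begin{equation}\label{Eq:hat}
c_Y(\hat t,\es)\subseteq\Theta(u,t)\qquad\text{and}\qquad c_Y(\es,\hat t)\subseteq\Theta(t,v).
\end{equation}

\begin{lemma}\label{L:rules}\hfill
\begin{itemize}
\item[\rm(a)] Let $X$ be a node for which $T_X$ is a square or a cube. Let $s_1,\dots,s_l$ and $t_1,\dots,t_m$ \textup{(}$l,m\geq0$\textup{)} be atoms of squares attached to labels in $X$. Then $\{\hat s_1,\dots,\hat s_l\}\vdash\{\hat t_1,\dots,\hat t_m\}$ if and only if $\bigwedge_is_i\leq\bigvee_it_i$ in $T_X$.
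\item[\rm(b)] Let $(T_X,\alpha,w)$ be a request of the plan, and let $j\in J_X$. If $c_X(j,\es)\subseteq\alpha$, then $j\vdash\hat w'$. If $c_X(\es,j)\subseteq\alpha$, then $\hat w\vdash j$.
\item[\rm(c)] If both $(T_X,\alpha,w)$ and $(T_X,\alpha,w')$ are requests of the plan, then $j\vdash\es$ for every $j\in J_X$ with $c_X(j,\es)\subseteq\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\theta$ be the value of $c_X$ on the two sets in question. By \eqref{Eq:hat} and antitonicity, $\theta$ lies below each $\Theta(u,s_i)$ and each $\Theta(t_i,v)$. By \eqref{Eq:hat}, (E2), and (E3),
\[
\Theta(u,v)=\theta\vee\bigvee_i\Theta(s_i,v)\vee\bigvee_i\Theta(u,t_i).
\]
Since $T_X$ is Boolean, these relations force $\theta=\Theta^+(\bigwedge_is_i,\bigvee_it_i)$.

(b) Let $Y=X\cup\{\gamma_k\}$, so that $T_Y=F_k\cong T_X\times(T_X/\alpha)$. The congruence of $T_Y$ generated by $\alpha$ lies in the kernel of the second projection. Both $\Theta(y_k',v)$ and $\Theta(u,y_k)$ lie in the kernel of the first.

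Suppose that $c_X(j,\es)\subseteq\alpha$. Then $c_Y(j,\hat y_k')$ lies in both kernels, so $j\vdash\hat y_k'$ for $k=1,2$. By~(a), $\{\hat y_1',\hat y_2'\}\vdash\hat n$ and $\hat n\vdash\hat w'$. The cut rules give $j\vdash\hat w'$.

If $c_X(\es,j)\subseteq\alpha$, then likewise $\hat y_k\vdash j$ for $k=1,2$. We conclude using $\hat w\vdash\hat n'$ and $\hat n'\vdash\{\hat y_1,\hat y_2\}$.

(c) By (b), $j\vdash\hat w$ and $j\vdash\hat w'$. By (a), $\{\hat w,\hat w'\}\vdash\es$.
\end{proof}

\section{The counterexamples}\label{S:examples}

We first construct two finite lattices, by a variant of Day's doubling of convex sets \cite{Day92}. Let $M$ be a finite lattice, let $U$ be an upper subset of $M$, and let $D$ be a lower subset disjoint from $U$. Define
\[
M[U,D]=\{(m,x)\in M\times M_3: x=1\text{ if }m\in U,\ \ x=0\text{ if }m\in D\},
\]
ordered componentwise; here $M_3$ is the five-element modular nondistributive lattice. This is a lattice. Joins are computed componentwise, after which the second component is raised to $1$ if the first lies in $U$; meets are computed dually. The first projection $\pi$ is a homomorphism onto $M$.

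\begin{lemma}\label{L:inflate}
Suppose that $C=M\setminus(U\cup D)$ is nonempty and has a connected comparability graph.
\begin{itemize}
\item[\rm(a)] $\ker\pi$ is an atom of $\Con M[U,D]$.
\item[\rm(b)] Let $I\cong M_3$ be an interval of $M$ whose only element outside $C$ is either its top, lying in $U$, or its bottom, lying in $D$. If $\theta$ is a congruence of $M[U,D]$ and $\theta\vee\ker\pi$ collapses $\pi^{-1}(I)$, then $\theta\supseteq\ker\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The nontrivial fibres of $\pi$ are copies of the simple lattice $M_3$. The fibres over two comparable elements of $C$ are perspective intervals.

(b) By duality, let $I=[o,t]$ with $t\in U$. Let $p_1$ and $p_2$ be distinct atoms of $I$. The prime intervals $[(o,0),(p_i,0)]$ are collapsed by $\theta\vee\ker\pi$ but not by $\ker\pi$, so they are collapsed by $\theta$. Hence $\theta$ identifies $(o,0)$ with $(p_1,0)\vee(p_2,0)=(t,1)$. Thus it collapses the fibre over $o$, and (a) applies.
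\end{proof}

Let $A$ be the set of all tuples $(x_1,x_2,x_3,y_1,y_2,y_3,z_1,z_2,z_3,t)\in M_3^{10}$ that obey the following rules whenever $\{i,j,k\}=\{1,2,3\}$:
\begin{align*}
x_j=1\text{ or }x_k=1&\ \Longrightarrow\ y_i=1,& x_j=x_k=z_i=1&\ \Longrightarrow\ t=1,\\
x_j=0\text{ or }x_k=0&\ \Longrightarrow\ z_i=0,& x_j=x_k=y_i=0&\ \Longrightarrow\ t=0.
\end{align*}
The rules for $t$ never conflict. We call $x_j$ and $x_k$ the \emph{parents} of $y_i$ and of $z_i$. The parents of $t$ are the other nine coordinates. A set $Q$ of coordinates is \emph{closed}, if it contains the parents of its members. For closed $Q$, let $A_Q$ be the set of $Q$-indexed tuples obeying the rules for the coordinates in $Q$.

Adding one coordinate whose parents are already present is a construction of the form $M[U,D]$. So each $A_Q$ is a lattice under the componentwise order, and restriction to a smaller closed set is a surjective homomorphism. Let $\alpha_i$ be the kernel of the restriction of $A$ to $\{x_j,x_k,y_i,z_i\}$.

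\begin{lemma}\label{L:A}
The lattice $A$ has permutable congruences, and $\alpha_1\vee\alpha_2\vee\alpha_3$ is its largest congruence. Moreover, there are $d\nleq d'$ in $A$ such that $1/\alpha_i\subseteq\up d$ and $0/\alpha_i\subseteq\dn d'$, for all~$i$.
\end{lemma}

\begin{proof}
We show, by induction on $|Q|$, that every congruence $\theta$ of $A_Q$ is the kernel of the restriction to a closed subset of $Q$. If $Q$ is the union of two proper closed subsets, with restriction kernels $\kappa_1$ and $\kappa_2$, then $\theta=(\theta\vee\kappa_1)\cap(\theta\vee\kappa_2)$ and the induction hypothesis applies. The cases $|Q|\leq1$ are clear.

In the remaining cases, $Q$ consists of one coordinate and its parents, and $A_Q=M[U,D]$, where $M$ is the lattice on the parents. It suffices to show that $C$ is connected and that every nonzero congruence of $M$ collapses an interval as in Lemma~\ref{L:inflate}(b). For then every nonzero congruence of $A_Q$ contains $\ker\pi$.

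If $Q=\{x_j,x_k,y_i\}$, then $C=(M_3\setminus\{1\})^2$, and we use the intervals $M_3\times\{0\}$ and $\{0\}\times M_3$. The case $Q=\{x_j,x_k,z_i\}$ is dual.

Now let $Q$ consist of all ten coordinates. Starting from a tuple in $C$, lower all the $z_i$ to $0$ and then raise all the $y_i$ to $1$. Both steps stay in $C$, and the tuples so obtained form a copy of $M_3^3$. So $C$ is connected. By the induction hypothesis, a nonzero congruence of $M$ forgets some coordinate $z_i$ or $y_i$. In the first case, use the interval on which all $x$- and $y$-coordinates are $1$ and $z_j=z_k=0$. In the second, use the interval on which all $x$- and $z$-coordinates are $0$ and $y_j=y_k=1$. This completes the induction.

Let $Q_1$ and $Q_2$ be closed, and let $f,g\in A$ agree on $Q_1\cap Q_2$. The tuple equal to $f$ on $Q_1$ and to $g$ on $Q_2$ belongs to $A_{Q_1\cup Q_2}$, so it extends to an element of~$A$. Hence the two restriction kernels permute, and their join is the kernel for $Q_1\cap Q_2$. This proves the first two assertions.

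For the last, take
\[
d=(0,0,0,\,1,1,1,\,0,0,0,\,1),\qquad d'=(1,1,1,\,1,1,1,\,0,0,0,\,0).
\]
An element of $1/\alpha_i$ has $y_1=y_2=y_3=t=1$, and an element of $0/\alpha_i$ has $z_1=z_2=z_3=t=0$.
\end{proof}

In the next four proofs, $L$ is the lattice of the plan described. We assume that $\ccon L$ has the stated property at $\varepsilon$, and we derive a contradiction using the notation of Section~\ref{S:plans}. Unless we say otherwise, $u=0$, $v=1$, and the only nodes of the plan are $\es$ and the singletons. We write $J_B$ and $c_B$ for $J_X$ and $c_X$, where $X$ is the node that carries the block $B$.

\begin{theorem}\label{T:U1}
There is a bounded, locally finite lattice $L$ of size $\aleph_2$, with permutable congruences, such that $\U_1$ fails at the largest element of $\ccon L$.
\end{theorem}

\begin{proof}
Let $P=A\cup\{w,w'\}$, with the order generated by that of $A$ together with $0<w<d$ and $d'<w'<1$. Since $d\nleq d'$, the elements $w$ and $w'$ are incomparable. The set $A$ is a block and $\{0,w,w',1\}$ is a square; attach a label to each. Take the three requests $(A,\alpha_i,w)$. For each of them $d\leq b$ and $a\leq d'$, so $U_\rho=(A\cap\up b)\cup\{w'\}$ and $D_\rho=(A\cap\dn a)\cup\{w\}$. Thus we have a plan. By Lemmas \ref{L:factors} and \ref{L:A}, $L$ has permutable congruences.

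By (A1), there are $j_1,j_2,j_3\in J_A$ with $c_A(j_i,\es)\subseteq\alpha_i$ and $\es\vdash\{j_1,j_2,j_3\}$. By Lemma~\ref{L:rules}(b), $j_i\vdash\hat w'$ for each $i$. Hence $\es\vdash\hat w'$, contradicting Lemma~\ref{L:rules}(a).
\end{proof}

In view of Theorem~\ref{T:plus}, the Strong Uniform Refinement Property does not even follow from $\URP^+$.

\begin{theorem}\label{T:U2}
There is a bounded, locally finite, congruence splitting lattice $L$ of size $\aleph_2$ such that $\U_2$ fails at the largest element of $\ccon L$.
\end{theorem}

\begin{proof}
In an eight-element Boolean lattice $E$, choose an atom $s_1$ and a coatom $s_3>s_1$, with complements $s_1'$ and $s_3'$. Subdivide two edges by new elements, so that $s_1<s_2<s_3$ and $s_3'<s_2'<s_1'$. Add two more elements $w$ and $w'$, comparable only with $0$ and $1$. The result is a lattice $P$.

Take labels $1<2<3<4$, carrying the squares of $s_1$, $s_2$, $s_3$, and $w$. The further nodes are $\{1,3\}$, carrying $E$, and $\{i,i+1\}$ for $i=1,2$, carrying the hexagon
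\[
H_i=\{0,s_i,s_{i+1},s_{i+1}',s_i',1\}.
\]
In $H_i$, put $\beta_i=\Theta(0,s_{i+1})\cap\Theta(s_i,1)$. Its nontrivial classes are $\{s_i,s_{i+1}\}$ and $\{s_{i+1}',s_i'\}$. Take the four requests $(H_i,\beta_i,w)$ and $(H_i,\beta_i,w')$. They have $a=0$ and $b=1$, so we have a plan.

In a hexagon, every nontrivial interval other than $[0,1]$ generates a join-irreducible congruence. Moreover, $1$ is the join of the two atoms $s_i$ and $s_{i+1}'$. Since a join-irreducible congruence below $\theta_1\vee\theta_2$ lies below $\theta_1$ or $\theta_2$, the hexagon is congruence splitting. So are its quotients, and hence so is $L$.

By \eqref{Eq:hat}, $c_{H_i}(\hat s_{i+1},\hat s_i)\subseteq\beta_i$. By (A2), there is $F\subseteq J_{H_i}$ with $\hat s_{i+1}\vdash F\cup\{\hat s_i\}$ and $c_{H_i}(f,\es)\subseteq\beta_i$ for all $f\in F$. By Lemma~\ref{L:rules}(c), $f\vdash\es$ for all $f\in F$. So $\hat s_{i+1}\vdash\hat s_i$ for $i=1,2$. Hence $\hat s_3\vdash\hat s_1$, contradicting Lemma~\ref{L:rules}(a) at the node $\{1,3\}$.
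\end{proof}

\begin{theorem}\label{T:U3}
There is a bounded lattice $L$ of size $\aleph_2$, a directed union of finite atomistic lattices, such that $\U_3$ fails at the largest element of $\ccon L$. In particular, $L$ is locally finite and has property \cC.
\end{theorem}

\begin{proof}
Let $B=A_Q$, where $Q=\{x_1,x_2,x_3,y_1,y_2,y_3\}$. This lattice contains all the atoms of $M_3^6$, so it is atomistic, and so are its quotients. In this proof, $\alpha_i$ denotes the kernel of the restriction of $B$ to $\{x_j,x_k,y_i\}$. As in Lemma~\ref{L:A}, $\alpha_1\vee\alpha_2\vee\alpha_3$ is the largest congruence. Put $a_i=\max(0/\alpha_i)$ and $b_i=\min(1/\alpha_i)$. Thus
\[
a_1=(1,0,0,\,0,1,1),\qquad b_1=(0,1,1,\,1,1,1),
\]
and symmetrically for $i=2,3$. Put $p=b_1\wedge b_2=(0,0,1,\,1,1,1)$ and $q=p\wedge b_3=(0,0,0,\,1,1,1)$. Then
\begin{equation}\label{Eq:B}
a_1,a_2\leq b_3,\qquad p\nleq b_3,\qquad q\nleq a_i\quad(i=1,2,3).
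\end{equation}

Take four copies $B^0,\dots,B^3$ of $B$ with only $0$ and $1$ in common; superscripts indicate the copy. Add elements $w$, $w'$, $s_{ki}$, $s_{ki}'$ strictly between $0$ and $1$, for $k\in\{1,2,3\}$ and $i\in\{1,2\}$. Let the order of $P$ be generated by the orders of the copies together with the relations
\begin{gather*}
a_k^0<p^k,\qquad b_3^k<b_k^0,\qquad a_k^0<s_{ki}<b_i^k,\qquad a_i^k<s_{ki}'<b_k^0,\\
w<q^0,\qquad w<b_3^k,\qquad a_3^k<w'.
\end{gather*}
By \eqref{Eq:B}, the only way to enter a copy by one of these relations, move upwards in it, and leave by another is $w<b_3^k<b_k^0$. This gives nothing beyond $w<q^0$. The inequalities obtained by passing through $s_{ki}$ or $s'_{ki}$ follow from the first two relations. So $P$ is a poset, in which every principal filter meets every copy in a principal filter, and dually. Hence the copies are blocks. The pairs $w,w'$ and $s_{ki},s_{ki}'$ have no common bounds other than $0$ and $1$, so they form squares.

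Attach a label to each of these four copies and seven squares. For all $k$ and $i$ as above, take the requests
\[
(B^0,\alpha_k,s_{ki}'),\qquad(B^k,\alpha_i,s_{ki}),\qquad(B^k,\alpha_3,w).
\]
For the first two, $U_\rho$ consists of the principal filters of $b_k^0$ in $B^0$ and of $b_i^k$ in $B^k$, together with one of $s_{ki}$, $s_{ki}'$. The set $D_\rho$ consists of the principal ideals of $a_k^0$ in $B^0$ and of $a_i^k$ in $B^k$, together with the other one. For the third, $U_\rho$ consists of $w'$ and the principal filters of $b_k^0$ in $B^0$ and of $b_3^k$ in $B^k$, while $D_\rho$ consists of $w$ and the principal ideal of $a_3^k$ in $B^k$. So we have a plan. By Lemma~\ref{L:factors}, $L$ is a directed union of finite atomistic lattices.

By (A1), there are $j_1,j_2,j_3\in J_{B^0}$ with $c_{B^0}(j_k,\es)\subseteq\alpha_k$ and $\es\vdash\{j_1,j_2,j_3\}$. Fix~$k$, and let $h_1,h_2,h\in J_{B^k}$ witness (A3) for $\alpha_1,\alpha_2,\alpha_3$. Then $\{h_1,h_2\}\vdash h$, and Lemma~\ref{L:rules}(b) gives
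\[
j_k\vdash\hat s_{ki},\qquad\hat s_{ki}\vdash h_i\quad(i=1,2),\qquad h\vdash\hat w'.
\]
So $j_k\vdash\hat w'$ for each $k$. Hence $\es\vdash\hat w'$, contradicting Lemma~\ref{L:rules}(a).
\end{proof}

\begin{theorem}\label{T:U4}
There is a locally finite, sectionally complemented lattice $L$ of size $\aleph_2$ such that $\ccon L$ does not satisfy $\U_4$.
\end{theorem}

\begin{proof}
Let $N=\{0,q_1,q_2,q,v,1\}$ be the lattice with atoms $q_1$, $q_2$, $v$, in which $q=q_1\vee q_2$ and $v$ is comparable only with $0$ and $1$. It is sectionally complemented. Its congruence $\alpha$ with classes $[0,q]$ and $\{v,1\}$ lies below $\Theta(0,v)$. Form $P$ by inserting two incomparable elements $w$ and $w'$ between $u=0$ and $v$. Attach labels to $N$ and to the square $\{0,w,w',v\}$, and take the requests $(N,\alpha,w)$ and $(N,\alpha,w')$. They have $a=u$ and $b=v$, so we have a plan. By Lemma~\ref{L:factors}, $L$ is sectionally complemented.

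By (A4), $\alpha$ is a join of congruences $c_N(j,\es)$ with $j\in J_N$. All of them are zero by Lemma~\ref{L:rules}(c), a contradiction.
\end{proof}

The last example needs no bridge.

\begin{theorem}\label{T:apc}
There is a bounded, locally finite lattice $L$ of size $\aleph_2$, with almost permutable congruences, such that $\WURP$ fails at the largest element of $\ccon L$.
\end{theorem}

\begin{proof}
Let $p_1,p_2,p_3$ be the atoms of $M_3$. For $X\subseteq\Lambda=\{1,2,3\}$, let $T_X$ be the sublattice generated by $0$ and the $p_i$ with $i\in X$. Let $L$ be the condensate of this family, with a new largest element $1$ added.

Let $(x,y)\in\alpha\vee\beta$ in $L$. This is witnessed in some finite sublattice $L_W\cup\{1\}$, in which we now work. Let $t$ be the largest element of $L_W$. The map $z\mapsto z\wedge t$ is a retraction onto the relatively complemented lattice $L_W$. So if $x,y\in L_W$, then $(x,y)\in\alpha\beta\cap\beta\alpha$. If $x\in L_W$ and $y=1$, then $(x,t)\in\alpha\beta\cap\beta\alpha$, and the prime interval $[t,1]$ is collapsed by $\alpha$ or by $\beta$. Hence $L$ has almost permutable congruences.

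For $(i,\xi)\in\Lambda\times\Omega$, define $z_{i\xi}\in L$ by $z_{i\xi}(\tau)=p_i$ if $\tau(i)=\xi$, and $z_{i\xi}(\tau)=0$ otherwise. For $i\neq2$, put $a_{i\xi}=\Theta(0,z_{i\xi})$ and $b_{i\xi}=\Theta(z_{i\xi},1)$. For $i=2$, interchange the two definitions. Suppose that congruences $c_{i\xi,j\eta}$ witness $\WURP$ for the equations $a_{i\xi}+b_{i\xi}=\Theta(0,1)$.

If $|\dom\tau|\geq2$, then evaluation at $\tau$ extends to a homomorphism $L\to T_{\dom\tau}$ that sends $1$ to the largest element of $M_3$. Since this value does not depend on $\tau$, Corollary~\ref{C:free} still applies. It yields $\sigma$ such that, for $i<j$, the congruence $c_{ij}=c_{i\sigma(i),j\sigma(j)}$ vanishes at $\sigma$ if and only if it vanishes at $\sigma|\{i,j\}$.

At $\sigma|\{1,2\}$, the congruence $c_{12}$ lies below $\Theta(0,p_1)\cap\Theta(0,p_2)=0$. At $\sigma|\{2,3\}$, the congruence $c_{23}$ lies below $\Theta(p_2,1)\cap\Theta(p_3,1)=0$. Since $c_{13}\leq c_{12}+c_{23}$, the congruence $c_{13}$ vanishes at $\sigma$, hence at $\sigma|\{1,3\}$. It follows that $\Theta(0,p_3)\vee\Theta(p_1,1)$ is the largest congruence of $\{0,p_1,p_3,1\}$, which is false.
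\end{proof}

\begin{proof}[Proof of the Theorem stated in the Introduction]
The examples in the classes (2), (3), (4), (5) are those of Theorems \ref{T:U4}, \ref{T:U3}, \ref{T:U2}, \ref{T:U1}, respectively. By Theorem~\ref{T:U}, none of them has the congruence lattice of a member of the preceding class. The example in class~(6) is that of Theorem~\ref{T:apc}, and there we use Theorem~\ref{T:plus}.

No smaller examples exist. Indeed, every distributive algebraic lattice with at most $\aleph_1$ compact elements is isomorphic to the congruence lattice of a relatively complemented lattice with zero \cite{GLW}.
\end{proof}

Proposition~\ref{P:basic}(b) gives a stronger form of three of these separations.

\begin{corollary}
Let $L$ be the lattice of Theorem \ref{T:U1}, \ref{T:U2}, or \ref{T:U3}. Let $K$ be a lattice that is congruence splitting, has property \cC, or is sectionally complemented, respectively. Then no weakly distributive homomorphism $\ccon K\to\ccon L$ takes the largest congruence of $L$ as a value.\qed
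\end{corollary}

\section{An application to ideal lattices of rings}\label{S:rings}

The ideal lattice of a von Neumann regular ring is isomorphic to the congruence lattice of its complemented modular lattice of principal right ideals \cite[Section 4]{Wehr99}. So its compact elements satisfy $\U_4$ and $\URP^+$, and none of the lattices of Section~\ref{S:examples} has the ideal lattice of a regular ring as its congruence lattice. In fact, regular rings do not even account for all bounded lattices in class (1). The finite configuration below is one of Greechie's examples without states \cite{Gree71}.

\begin{theorem}\label{T:ring}
There is a bounded, locally finite, relatively complemented lattice $L$ of size $\aleph_2$ such that $\Con L$ is not isomorphic to the lattice of two-sided ideals of any unital ring.
\end{theorem}

\begin{proof}
Consider an array of twelve \emph{cells}, in three rows and four columns. Call the rows and columns \emph{lines}. For a set $Z$ of cells, let $Z^\perp$ be the set of cells that are distinct from, and collinear with, every member of $Z$. The sets $Z^\perp$ form a lattice under inclusion, on which $\perp$ is an order-reversing involution.

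For a line $\ell$, consider the map $Z\mapsto(\ell\setminus Z)^\perp$ on the subsets of $\ell$. It sends $Z$ to itself if $|\ell\setminus Z|\geq2$, sends $\ell\setminus\{e\}$ to $\{e\}^\perp$, and sends $\ell$ to the whole array. It preserves meets and carries complementation to $\perp$. So it is a lattice embedding that preserves the bounds.

Embed the lattice of all $Z^\perp$, preserving the bounds, into a finite relatively complemented lattice $T$ \cite{PuTu}. We write $e$ for the element $\{e\}$ of $T$. Each cell $e$ gives a square $T_e$ with atoms $e$ and $\{e\}^\perp$. Each line $\ell$ gives a Boolean sublattice $T_\ell$ whose atoms are its cells, and $T_e\subseteq T_\ell$ for $e\in\ell$.

Let $\Lambda$ be the set of all cells and lines, in any order. Put $T_\es=\{0,1\}$, $T_{\{e\}}=T_e$, and $T_{\{\ell\}}=T_{\{e,\ell\}}=T_\ell$ for $e\in\ell$. Put $T_X=T$ in all other cases. The condensate $L$ is bounded, locally finite, and relatively complemented.

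Suppose that $\Con L$ is isomorphic to the ideal lattice of a unital ring $R$. For $x\in R$, let $\langle x\rangle\in\ccon L$ correspond to $RxR$. For $\tau\in\Xi$, let $I_\tau$ be the ideal corresponding to the kernel of evaluation at $\tau$. Thus $x\in I_\tau$ if and only if $\langle x\rangle(\tau)=0$, and the ideal lattice of $R/I_\tau$ is identified with $\Con T_{\dom\tau}$.

The join of two ideals is their sum. So if $\dom\tau=\{e\}$, we can choose $y^\tau\in R$ with
\[
\langle y^\tau\rangle(\tau)\subseteq\Theta(0,e)\qquad\text{and}\qquad\langle1-y^\tau\rangle(\tau)\subseteq\Theta(e,1).
\]
If $\dom\tau=\{\ell\}$, we can choose $x_e^\tau\in R$, for $e\in\ell$, with $\sum_{e\in\ell}x_e^\tau=1$ and $\langle x_e^\tau\rangle(\tau)\subseteq\Theta(0,e)$. Then also $\langle1-x_e^\tau\rangle(\tau)\subseteq\Theta(e,1)$.

Apply Corollary~\ref{C:free} to generating pairs of the congruences just listed and, when $\dom\tau=\{e,\ell\}$ with $e\in\ell$, of $\langle x_e^{\tau|\{\ell\}}-y^{\tau|\{e\}}\rangle$. For the resulting $\sigma$, write $x_{\ell e}=x_e^{\sigma|\{\ell\}}$ and $y_e=y^{\sigma|\{e\}}$. At $\sigma|\{e,\ell\}$, the congruence $\langle x_{\ell e}-y_e\rangle$ lies below both $\Theta(0,e)$ and $\Theta(e,1)$ in the Boolean lattice $T_\ell$. So it vanishes there, and hence at $\sigma$.

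Therefore $\sum_{e\in\ell}y_e\equiv1\pmod{I_\sigma}$ for every line $\ell$. Summing over the rows and over the columns gives $3\equiv4\pmod{I_\sigma}$. So $I_\sigma=R$, although $T_\Lambda=T$ has more than one element. This is a contradiction.
\end{proof}

Here too the size is optimal: every distributive algebraic lattice with compact largest element and at most $\aleph_1$ compact elements is isomorphic to the ideal lattice of a unital regular ring \cite{Wehr00}.

\end{document}
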